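\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Rb}{{\bf R}}
\newcommand{\Vb}{{\bf V}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\ran}{{\rm ran}}

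\begin{document}

\title[Quantum distance functions and H\"older operators]
{Quantum distance functions, H\"older operators, and a conjecture of
Kuperberg and Weaver}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuperberg and Weaver characterized quantum metrics on a von Neumann
algebra as distance functions on projections. We remove the topology
and almost all of the scalar compatibility from their axioms. We also
prove a Kantorovich duality theorem for quantum metrics and deduce a
converse, for every H\"older exponent $\alpha<1$, to their comparison of
spectral and commutation Lipschitz numbers. This leads to a proof of their
conjecture that $\lip^\alpha(\Mx)^{**}\cong\Lip^\alpha(\Mx)$ whenever
$0<\alpha<1$ and the unit ball of $\Lip^\alpha(\Mx)$ is compact in
operator norm.
\end{abstract}

\maketitle

A metric space can be described by its distance function, by its Lipschitz
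functions, or by the cost of moving mass across it. Kuperberg and Weaver
\cite{KW} based a noncommutative theory on the last of these. Their quantum
metric on a von Neumann algebra $\Mx\subseteq\Bc(H)$ is a filtration
$\{\Vc_t\}$ of $\Bc(H)$, where $\Vc_t$ plays the role of the operators of
propagation at most $t$. This paper concerns the passage from the
filtration back to distances and to Lipschitz functions.

The main theorem of \cite{KW} identifies quantum pseudometrics with
functions $\rho(P,Q)$ of two projections in $\Mx\ot\Bc(l^2)$ that satisfy
seven axioms (Theorem \ref{kw} below). Two of the axioms have no
counterpart in the definition of a measurable metric. One is
semicontinuity for the weak operator topology, and the other is a
compatibility condition with every operator in $I\otimes\Bc(l^2)$. Both
come from Weaver's characterization of quantum relations \cite{W1}, and
both are retained in the later treatments \cite{GP,W2}.

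We show that no topology is needed if the join axiom is stated for
arbitrary families, as it is for measurable metrics. Moreover, scalar
compatibility can be cut down to two special cases: complementary scalar
projections are infinitely far apart, and $\rho$ is invariant under one
fixed isometry (Theorem \ref{metrics}). Quantum relations have a similar
description (Theorem \ref{relations}). Neither special case can be
omitted, and finite joins do not suffice (Example \ref{axioms}).

On the side of Lipschitz functions, \cite{KW} introduces a spectral gauge
$L_s$ and a commutation gauge $L_c$ and proves that $L_c\leq L_s$. No
reverse inequality is possible, since $L_s$ is not even equivalent to a
seminorm. We therefore pass to the convex set $\Sc$ of weak* limits of
corners of operators with $L_s\leq1$, and to the dual gauge
$W(\psi)=\sup_{B\in\Sc}\psi(B)$. We compute $W$ exactly as a transport cost
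(Theorem \ref{duality}). From this we obtain the inequality
$$|\psi(A)|\leq K_\alpha\,
\min\{{\rm rank}(\psi)L^\alpha(A),\,L^\alpha_{cb}(A)\}\,
\|\psi\|^{1-\alpha}W(\psi)^\alpha$$
for $0<\alpha<1$, where $L^\alpha$ is the commutation H\"older gauge and
$L^\alpha_{cb}$ is its completely bounded version (Theorem \ref{interp}).
Consequently $L^\alpha_{cb}$ measures the rate of approximation by
multiples of $\Sc$ (Corollary \ref{jackson}). The inequality fails at
$\alpha=1$ (Example \ref{endpoint}).

Our principal application is to the conjecture that closes Section 4.4 of
\cite{KW}. We prove that
$$\lip^\alpha(\Mx)^{**}\cong\Lip^\alpha(\Mx),$$
canonically and isometrically, for every $0<\alpha<1$ and every quantum
metric for which the unit ball of $\Lip^\alpha(\Mx)$ is compact in operator
norm (Theorem \ref{bidual}). For compact metric spaces this goes back to
de Leeuw \cite{dL}, Johnson \cite{Joh}, and Bade, Curtis, and Dales
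\cite{BCD}, and Weaver proved a version for quantum tori \cite{W3}. The
usual methods approximate a H\"older function by lattice operations or by
averaging over a group, and neither is available for a general quantum
metric. We know of no earlier solution in that setting. For recent work
relating these quantum metrics to Lipschitz seminorms on C*-algebras, see
\cite{Haf}.

Hilbert spaces are complex and need not be separable. We write $[A]$ for
the range projection of an operator, $[X]_1$ for the closed unit ball of a
normed space, and $e_0,e_1,\ldots$ for the standard basis of $l^2$.

\section{Quantum relations and quantum metrics}

This section collects the definitions and results that we take from the
literature. Let $\Mx\subseteq\Bc(H)$ be a von Neumann algebra and let $\Pc$
be the set of projections in $\Mx\ot\Bc(l^2)$.

\begin{defi}
(\cite{W1,KW})
(a) A {\it quantum relation} on $\Mx$ is a weak* closed $\Mx'$-bimodule
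$\Vc\subseteq\Bc(H)$. We put
$\Rc_\Vc=\{(P,Q)\in\Pc^2:P(\Vc\otimes I)Q\neq0\}$.

\noindent (b) A {\it quantum pseudometric} on $\Mx$ is a family
$\Vb=\{\Vc_t\}_{t\geq0}$ of weak* closed self-adjoint subspaces of $\Bc(H)$
with $\Mx'\subseteq\Vc_0$, $\Vc_s\Vc_t\subseteq\Vc_{s+t}$, and
$\Vc_t=\bigcap_{s>t}\Vc_s$. It is a {\it quantum metric} if $\Vc_0=\Mx'$.
We put $\rho_\Vb(P,Q)=\inf\{t:(P,Q)\in\Rc_{\Vc_t}\}$, with
$\inf\emptyset=\infty$.
\end{defi}

\begin{theo}\label{kw}
{\rm (\cite{KW}, Theorem 2.45)}
The map $\Vb\mapsto\rho_\Vb$ is a bijection from the quantum pseudometrics
on $\Mx$ onto the functions $\rho:\Pc^2\to[0,\infty]$ satisfying
\begin{enumerate}
\item[(i)] $\rho(P,0)=\infty$
\item[(ii)] $\rho(P,Q)=0$ if $PQ\neq0$
\item[(iii)] $\rho(P,Q)=\rho(Q,P)$
\item[(iv)] $\rho(P\vee Q,R)=\min\{\rho(P,R),\rho(Q,R)\}$
\item[(v)] $\rho(P,R)\leq\rho(P,Q)+\sup\{\rho(\tilde Q,R):Q\tilde Q\neq0\}$
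\item[(vi)] $\rho(P,[BQ])=\rho([B^*P],Q)$ for all $B\in I\otimes\Bc(l^2)$
\item[(vii)] $\rho$ is jointly upper semicontinuous for the weak operator
topology.
\end{enumerate}
\end{theo}

Write $P_J(F)$ for the spectral projection of a self-adjoint operator $F$
for the set $J\subseteq\Rb$. The inequality $L_c\leq L_s$ can be stated as
follows.

\begin{theo}\label{bernstein}
{\rm (\cite{KW}, Theorem 4.23 (b))}
Let $\Vb$ be a quantum pseudometric on $\Mx$ and let $F\in\Mx$ be
self-adjoint. If $P_{(-\infty,a]}(F)\Vc_tP_{[b,\infty)}(F)=0$ whenever
$b-a>t$, then $\|[F,C]\|\leq t\|C\|$ for all $t\geq0$ and $C\in\Vc_t$.
\end{theo}

In the last section we will also use a case of Glimm's lemma.

\begin{lemma}\label{glimm}
{\rm (\cite{Dix}, 11.2.1)}
A state on $\Bc(H)$ that vanishes on the compact operators is a pointwise
limit of a net of vector states.
\end{lemma}

\section{Intrinsic characterization}

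Let $S\in I\otimes\Bc(l^2)$ be the isometry
$u\otimes e_k\mapsto u\otimes e_{2k}$. Families of projections are allowed
to be empty, in which case their join is $0$.

\subsection{Relations}
Like the proof of (\cite{W1}, Theorem 2.32), our argument turns a relation
on projections into a space of normal functionals. The new points are that
the join axiom forces this space to be closed, and that it supplies most
of the scalar compatibility.

\begin{theo}\label{relations}
A subset $\Rc\subseteq\Pc^2$ equals $\Rc_\Vc$ for some quantum relation
$\Vc$ on $\Mx$ if and only if
\begin{enumerate}
\item[(a)] $(\bigvee P_\lambda,\bigvee Q_\kappa)\in\Rc$ $\Leftrightarrow$
some $(P_\lambda,Q_\kappa)\in\Rc$
\item[(b)] $(E,I-E)\notin\Rc$ for every projection $E\in I\otimes\Bc(l^2)$
\item[(c)] $(P,Q)\in\Rc$ $\Leftrightarrow$ $(SPS^*,SQS^*)\in\Rc$.
\end{enumerate}
In that case $\Vc$ is unique.
\end{theo}

\begin{proof}
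The conditions are necessary because $(P,Q)\notin\Rc_\Vc$ means
$\ran(P)\perp(\Vc\otimes I)\ran(Q)$, and $\Vc\otimes I$ commutes with
$I\otimes\Bc(l^2)$.

Assume (a)--(c). For $v\in H\otimes l^2$ let $P_v\in\Pc$ be the projection
onto the closure of $(\Mx'\otimes I)v$. Call a pair of vectors $(v,w)$
{\it remote} if $(P_v,P_w)\notin\Rc$. By (a),
\begin{equation}\label{vectors}
(P,Q)\notin\Rc\quad\Leftrightarrow\quad
\hbox{every pair in }\ran(P)\times\ran(Q)\hbox{ is remote}.
\end{equation}
Also by (a), for each $w$ there is a largest $P$ with $(P,P_w)\notin\Rc$.
So the vectors $v$ for which $(v,w)$ is remote form a closed subspace
invariant for $\Mx'\otimes I$. The same holds in the second variable.

Put $\omega_{w,v}(A)=\langle(A\otimes I)w,v\rangle$ for $A\in\Bc(H)$. If
$\omega_{w,v}=0$, then the projection $E$ onto the closure of
$(\Bc(H)\otimes I)v$ lies in $I\otimes\Bc(l^2)$ and annihilates $w$, so
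$(v,w)$ is remote by (b) and \eqref{vectors}. By subtraction, if two pairs
have the same functional and agree in one entry, then both are remote or
neither is.

We claim that remoteness depends only on the functional. Let
$\omega_{w,v}=\omega_{w',v'}$. If $v,w\in H\otimes J$ and
$v',w'\in H\otimes J^\perp$ for some closed subspace $J\subseteq l^2$, we
apply the last observation along the chain
$$(v,w),\qquad(v+v',w),\qquad(v+v',w'),\qquad(v',w').$$
In general, since $P_{Sv}=SP_vS^*$, condition (c) lets us replace the two
pairs by $(Sv,Sw)$ and $(Sv',Sw')$. The case just treated compares each of
these with $(S'v,S'w)$, where $S'(u\otimes e_k)=u\otimes e_{2k+1}$. This
proves the claim.

Let $\Zc\subseteq\Bc(H)_*$ be the set of functionals of remote pairs. It
contains $0$ and is stable under scalar multiplication and under both
actions of $\Mx'$. Suppose $\omega_k\in\Zc$ and $\sum\|\omega_k\|<\infty$.
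Choose mutually orthogonal infinite dimensional closed subspaces
$J_k\subseteq l^2$ and write $\omega_k=\omega_{w_k,v_k}$ with
$v_k,w_k\in H\otimes J_k$ and $\|v_k\|^2=\|w_k\|^2=\|\omega_k\|$. The pair
$(v_j,w_k)$ is remote for $j=k$ by the claim, and for $j\neq k$ because its
functional is zero. Hence $(\sum v_k,\sum w_k)$ is remote, and its
functional is $\sum\omega_k$. Thus $\Zc$ is stable under absolutely
convergent sums, so it is a norm closed subspace.

It follows that $\Vc=\Zc^\perp$ is a quantum relation with preannihilator
$\Zc$. By the claim, $(v,w)$ is remote exactly when $\omega_{w,v}$
annihilates $\Vc$, and \eqref{vectors} gives $\Rc=\Rc_\Vc$. Finally, if
$\Rc=\Rc_{\tilde\Vc}$ for a quantum relation $\tilde\Vc$, then the bimodule
property shows that $(v,w)$ is remote exactly when $\omega_{w,v}$
annihilates $\tilde\Vc$. So $\tilde\Vc=\Zc^\perp$.
\end{proof}

\subsection{Metrics}
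We now come to our first main result. Its first four conditions are the
analogs of the four axioms for a measurable pseudometric (\cite{KW},
Definition 2.20).

\begin{theo}\label{metrics}
The map $\Vb\mapsto\rho_\Vb$ is a bijection from the quantum pseudometrics
on $\Mx$ onto the functions $\rho:\Pc^2\to[0,\infty]$ satisfying
\begin{enumerate}
\item[(a)] $\rho(P,Q)=0$ if $PQ\neq0$
\item[(b)] $\rho(P,Q)=\rho(Q,P)$
\item[(c)] $\rho(\bigvee P_\lambda,\bigvee Q_\kappa)
=\inf_{\lambda,\kappa}\rho(P_\lambda,Q_\kappa)$
\item[(d)] $\rho(P,R)\leq\rho(P,Q)+\sup\{\rho(\tilde Q,R):Q\tilde Q\neq0\}$
\item[(e)] $\rho(E,I-E)=\infty$ for every projection $E\in I\otimes\Bc(l^2)$
\item[(f)] $\rho(SPS^*,SQS^*)=\rho(P,Q)$.
\end{enumerate}
\end{theo}

\begin{proof}
Each $\rho_\Vb$ satisfies (a), (b), and (d) by Theorem \ref{kw}, and it
satisfies (c), (e), and (f) by the easy direction of Theorem
\ref{relations}.

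Conversely, assume (a)--(f). Then (i)--(v) of Theorem \ref{kw} hold. For
each $t\in(0,\infty)$, Theorem \ref{relations} shows that
$\{(P,Q):\rho(P,Q)<t\}$ has the form $\Rc_\Vc$. Now for $A\in\Bc(H)$ and
$B\in I\otimes\Bc(l^2)$, the equations $P(A\otimes I)[BQ]=0$ and
$[B^*P](A\otimes I)Q=0$ are both equivalent to $P(A\otimes I)BQ=0$. This
gives (vi). The weak and strong operator topologies agree on $\Pc$, so
$P(A\otimes I)Q\neq0$ is an open condition on $(P,Q)$. This gives (vii),
and Theorem \ref{kw} applies.
\end{proof}

\begin{exam}\label{axioms}
Conditions (e) and (f) cannot be omitted, and (c) cannot be restricted to
finite families. For (e), take $\Mx=\Cb$, and let $\rho(P,Q)$ be $0$ if $P$
and $Q$ are both nonzero and $\infty$ otherwise.

For the other two examples let $\rho_0$ come from the quantum metric with
$\Vc_t=\Mx'$ for $t<1$ and $\Vc_t=\Bc(H)$ for $t\geq1$. We first note that
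(d) holds for any $\rho$ that is decreasing in each variable and satisfies
$\rho_0\leq\rho\leq2\rho_0$. Indeed, if $\rho(P,Q)=0$ then we may take
$\tilde Q=P$. If the supremum in (d) is zero then $Q(I-R)=0$, so
$\rho(P,R)\leq\rho(P,Q)$. Otherwise the right side is at least $2$, and if
it is finite then (d) for $\rho_0$ gives $\rho(P,R)\leq2$.

Let $\Mx=\Bc(l^2)$, $v=\sum2^{-k}e_k\otimes e_k$, and
$w=\sum2^{-k}e_{k+1}\otimes e_k$. The rank one projections $P_v$ and $P_w$
are orthogonal, and each has $\rho_0$-distance at most $1$ from every
nonzero projection. Define $\rho$ by raising the value of $\rho_0$ at
$(P_v,P_w)$ and $(P_w,P_v)$ from $1$ to $2$. Condition (c) survives. For if
two families contain $P_v$ and $P_w$ respectively, then either these are
their only nonzero members, or some unmodified pair of members has distance
at most $1$. So (a)--(e) hold, while (f) fails.

Finally let $\Mx=l^\infty(\Nb)$, so that $\Pc$ consists of sequences of
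projections in $\Bc(l^2)$. Put $\rho(P,Q)=\rho_0(P,Q)$ if for infinitely
many $k$ one of $P(2k)Q(2k+1)$ and $P(2k+1)Q(2k)$ is nonzero, and put
$\rho(P,Q)=2\rho_0(P,Q)$ otherwise. Then (a)--(f) hold with (c) restricted
to finite families. But the even and the odd integers are at distance $1$,
while any two distinct points are at distance $2$.
\end{exam}

\section{Kantorovich duality}

From now on $\Vb$ is a quantum pseudometric on $\Mx\subseteq\Bc(H)$. For
$1\leq n\leq\infty$ put $H_n=H\otimes\Cb^n$ and
$\Vc_t^{(n)}=\Vc_t\ot\Bc(\Cb^n)$, where $\Cb^\infty=l^2$. We suppress
ampliations. Thus operators on $H$, on $H_n$, and on $H\otimes l^2$ all act
on $H\otimes\Cb^n\otimes l^2$, trivially on the missing factors. For
$v\in H_n$ we write $\hat v=v\otimes e_0\in H_n\otimes l^2$.

\subsection{Basic definitions}

\begin{defi}
For $A\in\Bc(H)$ and $0<\alpha\leq1$ put
$$m_n(A,t)=\sup\{\|[A,C]\|:C\in[\Vc_t^{(n)}]_1\},$$
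$$L^\alpha(A)=\sup_{t>0}\frac{m_1(A,t)}{t^\alpha},\qquad
L^\alpha_{cb}(A)=\sup_{t>0}\frac{m_\infty(A,t)}{t^\alpha}.$$
\end{defi}

Thus $L^\alpha$ is the commutation Lipschitz gauge of the H\"older
pseudometric $\{\Vc_{t^{1/\alpha}}\}$. If $L^\alpha(A)<\infty$ then
$A\in\Vc_0'\subseteq\Mx$. Each $m_n(\cdot,t)$ is a weak* lower
semicontinuous $*$-invariant seminorm that satisfies the Leibniz
inequality. We have $m_n\leq m_\infty$, and estimating a matrix by its
entries gives $m_n\leq nm_1$ for finite $n$.

\begin{defi}
Let $\Fc$ be the set of self-adjoint $F\in\Mx\ot\Bc(l^2)$ of spectral
Lipschitz number at most $1$, meaning that
\begin{equation}\label{spectral}
P_{(-\infty,a]}(F)\,\Vc_t\,P_{[b,\infty)}(F)=0
\qquad\hbox{whenever }b-a>t.
\end{equation}
The {\it corner} $F_{00}\in\Mx$ of $F$ is its compression to
$H\otimes e_0$. Let $\Sc$ be the weak* closure of $\{F_{00}:F\in\Fc\}$. For
a bounded Hermitian functional $\psi$ on $\Bc(H)$ put
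$$W(\psi)=\sup\{\psi(B):B\in\Sc\}\in[0,\infty].$$
\end{defi}

Condition \eqref{spectral} is preserved by negation, by adding real
scalars, by finite direct sums, and by unitary changes of the factor $l^2$.
Hence $\Sc$ is symmetric and convex and $\Sc+\Rb I=\Sc$. In particular,
$W(\psi)<\infty$ implies $\psi(I)=0$. Condition \eqref{spectral} also
persists with $\Vc_t^{(n)}$ in place of $\Vc_t$. Applying Theorem
\ref{bernstein} to the filtration $\{\Vc_t^{(\infty)}\otimes I\}$ and
compressing, we get
\begin{equation}\label{Slip}
L^1_{cb}(B)\leq1\qquad\hbox{for all }B\in\Sc.
\end{equation}

On differences of states, $W$ is a distance of the kind studied by Connes
and Rieffel (see \cite{Rie}). We want to describe it by transport. For this
we use operators in which the part of displacement $s$ has been damped by a
factor $e^{-ys}$.

Let $\chi_s(x)=e^{isx}$ and $p_y(x)=y/\pi(x^2+y^2)$, so that
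$\int\chi_sp_y=e^{-y|s|}$. For $k\in L^1(\Rb)$ and
$X\in L^\infty(\Rb)\ot\Bc(H_n)$ let $X[k]\in\Bc(H_n)$ be the slice of $X$
by $k$. The map $X\mapsto X[k]$ is weak* continuous and has norm at most
$\|k\|_1$.

\begin{defi}
Let $\Ac^{(n)}$ be the weak* closed span of the operators $\chi_s\otimes C$
with $s\geq0$ and $C\in\Vc_s^{(n)}$. For $y>0$ the set of {\it transport
operators} is
$$\Tc_y^{(n)}=\{X[p_y]:X\in[\Ac^{(n)}]_1\}.$$
\end{defi}

This is a weak* compact balanced set of contractions.

\begin{lemma}\label{transport}
Let $C\in\Tc_y^{(n)}$.

\noindent (a) For each $r\geq0$ there is $C'\in\Vc_r^{(n)}$ with
$\|C-C'\|\leq e^{-yr}$.

\noindent (b) If $F\in\Fc$ and $|{\rm Re}\,z|\leq y$ then
$\|e^{zF}Ce^{-zF}\|\leq1$.
\end{lemma}

\begin{proof}
Write $C=X[p_y]$ with $X\in[\Ac^{(n)}]_1$.

(a) Let $k=e^{-yr}\chi_{-r}p_y$. Then $\int\chi_s(p_y-k)=0$ for $s\geq r$.
So slicing by $p_y-k$ takes each generator of $\Ac^{(n)}$, and hence all of
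$\Ac^{(n)}$, into $\Vc_r^{(n)}$. Take $C'=X[p_y-k]$ and note that
$\|k\|_1=e^{-yr}$.

(b) Fix $\epsilon>0$. Let $P_j=P_{[j\epsilon,(j+1)\epsilon)}(F)$,
$F_\epsilon=\sum j\epsilon P_j$, and $U=\sum\chi_{j\epsilon}\otimes P_j$.
These sums are finite and $U$ is unitary. For $D\in\Vc_s^{(n)}$ we have
$$\chi_\epsilon U(\chi_s\otimes D)U^*
=\sum_{j,l}\chi_{s+(j-l+1)\epsilon}\otimes P_jDP_l,$$
and by \eqref{spectral} every nonzero term has $s+(j-l+1)\epsilon\geq0$.
Therefore the identity
$$(\chi_\epsilon UYU^*)[p_y]
=e^{-y\epsilon}e^{-yF_\epsilon}Y[p_y]e^{yF_\epsilon}$$
holds when $Y$ is a generator, and hence for all $Y\in\Ac^{(n)}$. Taking
$Y=X$ and $\epsilon\to0$ gives $\|e^{-yF}Ce^{yF}\|\leq1$. The same is true
with $-F$ in place of $F$. Since $e^{ixF}$ is unitary for real $x$, the
three lines theorem finishes the proof.
\end{proof}

\subsection{The duality theorem}
For a unit vector $v\in H_n$ let $\omega_v$ be the state
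$A\mapsto\langle Av,v\rangle$ on $\Bc(H)$. The following theorem is in the
spirit of Uhlmann's formula for the fidelity of two states \cite{Uhl}. Its
proof turns a Hahn-Banach extension into a family of subspaces, as the
proof of the separation lemma (\cite{W1}, Lemma 2.8) does for a single pair
of subspaces.

\begin{theo}\label{duality}
Let $v,w\in H_n$ be unit vectors and put
$$c(y)=\max\{|\langle Cv,w\rangle|:C\in\Tc_y^{(n)}\}.$$
Then $c(y)\geq\exp(-yW(\omega_w-\omega_v))$ for all $y>0$, and
$$W(\omega_w-\omega_v)=\lim_{y\to0}\frac{1-c(y)}{y}.$$
\end{theo}

\begin{proof}
Fix $y>0$ and $c>c(y)$. The functional $X\mapsto\langle X[p_y]v,w\rangle$
on $\Ac^{(n)}$ is weak* continuous and has norm $c(y)$. So it extends to a
normal functional on $\Bc(L^2(\Rb)\otimes H_n)$ of norm less than $c$. Let
$J=L^2(\Rb)\otimes l^2$ and let $Z_s$ be multiplication by $\chi_s$ on $J$.
We obtain $v',w'\in H_n\otimes J$ with $\|v'\|^2,\|w'\|^2\leq c$ and
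\begin{equation}\label{extension}
e^{-ys}\langle Cv,w\rangle=\langle CZ_sv',w'\rangle
\qquad(s\geq0,\ C\in\Vc_s^{(n)}).
\end{equation}

Identify $J$ with the orthocomplement of $e_0$ in $l^2$, and for $a\in\Rb$
define
$$v_a=e^{ya}\hat v+Z_{-a}v',\qquad w_a=e^{-ya}\hat w-Z_{-a}w'.$$
Let $E_a$ be the projection onto the closed span of
$\{Cv_b:b\leq a,\ C\in\Vc_{a-b}^{(n)}\}$. These projections increase with
$a$, and $\Vc_t^{(n)}\ran(E_a)\subseteq\ran(E_{a+t})$. The case $t=0$ shows
that $E_a$ commutes with $\Mx'\ot\Bc(\Cb^n)$, so $E_a\in\Mx\ot\Bc(l^2)$.

We have $E_av_a=v_a$, and \eqref{extension} with $s=a-b$ shows that
$E_aw_a=0$. Writing $\sigma(x)=1/(1+e^{-x})$, we deduce
\begin{align*}
\langle E_a\hat v,\hat v\rangle
&\geq\frac{|\langle\hat v,v_a\rangle|^2}{\|v_a\|^2}
\geq\frac{e^{2ya}}{e^{2ya}+c}=\sigma(2ya-\log c),\\
\langle E_a\hat w,\hat w\rangle
&\leq1-\frac{|\langle\hat w,w_a\rangle|^2}{\|w_a\|^2}
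\leq\frac{c}{e^{-2ya}+c}=\sigma(2ya+\log c).
\end{align*}

For $T>0$ let $F=TI-\int_{-T}^TE_a\,da$. Then $P_{(-\infty,a]}(F)$ equals
$0$ for $a<-T$, equals $\bigwedge_{a'>a}E_{a'}$ for $-T\leq a<T$, and
equals $I$ for $a\geq T$. So $\Vc_t$ maps the range of
$P_{(-\infty,a]}(F)$ into that of $P_{(-\infty,a+t]}(F)$. Since $\Vc_t$ is
self-adjoint, this gives $F\in\Fc$. Hence
$$W(\omega_w-\omega_v)\geq
\langle F\hat w,\hat w\rangle-\langle F\hat v,\hat v\rangle
\geq\int_{-T}^T\big(\sigma(2ya-\log c)-\sigma(2ya+\log c)\big)\,da.$$
As $T\to\infty$ the integral tends to $-(\log c)/y$. Letting $c$ decrease
to $c(y)$ proves the first assertion. It also gives
$(1-c(y))/y\leq W(\omega_w-\omega_v)$.

For the opposite inequality let $F\in\Fc$ be arbitrary. By Lemma
\ref{transport} (b),
$$c(y)\leq\|e^{yF}\hat v\|\,\|e^{-yF}\hat w\|
=1-y(\omega_w-\omega_v)(F_{00})+O(y^2).$$
So $\liminf_{y\to0}(1-c(y))/y\geq(\omega_w-\omega_v)(F_{00})$, and we take
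the supremum over $F$.
\end{proof}

\section{H\"older operators}

Fix $0<\alpha<1$ for the rest of the paper. The {\it rank} of a normal
functional on $\Bc(H)$ is the rank, possibly infinite, of its density.

\subsection{An interpolation inequality}
We evaluate a functional on a H\"older operator by transporting mass in
stages. A single stage can shrink the norm of the functional by any
prescribed factor, while its rank and its gauge $W$ grow only by absolute
factors.

\begin{lemma}\label{step}
Let $a,b\in(0,\infty)$ and $0<\mu<1$. Let $\psi$ be a normal Hermitian
functional of rank at most $n$ with $\|\psi\|\leq a$ and $W(\psi)\leq b$.
Then there is a normal Hermitian functional $\psi'$ of rank at most $4n$
such that $\|\psi'\|\leq\mu a$, $W(\psi')\leq3b$, and
$$|\psi(A)-\psi'(A)|\leq8\mu^{-2}\Lambda a^{1-\alpha}b^\alpha$$
whenever $A$ is self-adjoint and $m_n(A,t)\leq\Lambda t^\alpha$ for all
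$t>0$.
\end{lemma}

\begin{proof}
We may assume $\psi\neq0$. Since $\psi(I)=0$, the Jordan decomposition
gives $\psi=\lambda(\omega_w-\omega_v)$ with unit vectors $v,w\in H_n$ and
$0<\lambda\leq a/2$. Put $y=\mu^2a/4b$. By Theorem \ref{duality} there is
$C\in\Tc_y^{(n)}$ such that $\langle Cv,w\rangle$ is nonnegative and at
least $1-yb/\lambda$. Define Hermitian functionals $\phi$ and
$\psi'=\psi-\phi$ by setting
$$\phi(A)=\lambda\,{\rm Re}\langle[A,C]v,w\rangle$$
for self-adjoint $A$. Then
$$\psi'(A)=\lambda\,{\rm Re}\big(\langle A(w-Cv),w\rangle
+\langle Av,C^*w-v\rangle\big).$$
The range of the density of $\psi'$ lies in the closed span of the
components of $v$, $w$, $Cv$, and $C^*w$, so $\psi'$ has rank at most $4n$.
As $C$ is a contraction, both $\|w-Cv\|^2$ and $\|C^*w-v\|^2$ are at most
$2yb/\lambda$. Hence $\|\psi'\|\leq2\sqrt{2\lambda yb}\leq\mu a$.

Next let $F\in\Fc$ and put
$g(z)=\langle e^{zF}Ce^{-zF}\hat v,\hat w\rangle$. By Lemma
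\ref{transport} (b) we have $|g|\leq1$ on the disk $|z|\leq y$. The
Schwarz-Pick inequality gives
$$|\langle[F_{00},C]v,w\rangle|=|g'(0)|\leq\frac{1-g(0)^2}{y}
\leq\frac{2b}{\lambda}.$$
Thus $W(\phi)\leq2b$, and so $W(\psi')\leq3b$.

Finally, use Lemma \ref{transport} (a) to choose
$C_j\in\Vc_{j/y}^{(n)}$ with $\|C-C_j\|\leq e^{-j}$, taking $C_0=0$. Since
$C=\sum_{j\geq1}(C_j-C_{j-1})$,
$$\|[A,C]\|\leq\Lambda\sum_{j\geq1}(1+e)e^{-j}(j/y)^\alpha
\leq4\Lambda y^{-\alpha}.$$
Therefore
$|\phi(A)|\leq2a\Lambda y^{-\alpha}\leq8\mu^{-2}\Lambda a^{1-\alpha}b^\alpha$.
\end{proof}

\begin{theo}\label{interp}
Put $K_\alpha=16\cdot24^{2/(1-\alpha)}$. Let $A\in\Mx$ be self-adjoint and
let $\psi$ be a normal Hermitian functional on $\Bc(H)$ with
$W(\psi)<\infty$.

\noindent (a) If $L^\alpha(A)<\infty$ and $\psi$ has rank at most
$n<\infty$, then
$$|\psi(A)|\leq K_\alpha\,nL^\alpha(A)\,\|\psi\|^{1-\alpha}W(\psi)^\alpha.$$

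\noindent (b) If $L^\alpha_{cb}(A)<\infty$, then
$$|\psi(A)|\leq K_\alpha\,L^\alpha_{cb}(A)\,\|\psi\|^{1-\alpha}W(\psi)^\alpha.$$
\end{theo}

\begin{proof}
Let $a>\|\psi\|$ and $b>W(\psi)$, and define $\mu$ by
$\mu^{1-\alpha}=1/24$. In case (a), repeated use of Lemma \ref{step}
produces functionals $\psi_0=\psi,\psi_1,\ldots$ such that $\psi_k$ has
rank at most $4^kn$, $\|\psi_k\|\leq\mu^ka$, $W(\psi_k)\leq3^kb$, and
\begin{align*}
|\psi_k(A)-\psi_{k+1}(A)|
&\leq8\mu^{-2}\,4^knL^\alpha(A)\,(\mu^ka)^{1-\alpha}(3^kb)^\alpha\\
&\leq2^{-k}\cdot8\mu^{-2}\,nL^\alpha(A)\,a^{1-\alpha}b^\alpha.
\end{align*}
Since $\psi_k(A)\to0$, we sum over $k$ and then let $a\to\|\psi\|$ and
$b\to W(\psi)$. In case (b), argue in the same way with $n=\infty$ and
$\Lambda=L^\alpha_{cb}(A)$ at every stage.
\end{proof}

\subsection{Approximation by spectrally Lipschitz operators}
Dualizing part (b) gives our converse to Theorem \ref{bernstein}. We will
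use the elementary inequality
\begin{equation}\label{mean}
a^{1-\alpha}b^\alpha\leq t^\alpha a+t^{\alpha-1}b
\qquad(a,b\geq0,\ t>0).
\end{equation}

\begin{coro}\label{jackson}
For self-adjoint $A\in\Mx$ let $\kappa(A)$ be the infimum of the numbers
$\kappa>0$ such that for every $t>0$ some $B\in\kappa t^{\alpha-1}\Sc$
satisfies $\|A-B\|\leq\kappa t^\alpha$. Then
$$\tfrac13L^\alpha_{cb}(A)\leq\kappa(A)\leq K_\alpha L^\alpha_{cb}(A).$$
\end{coro}

\begin{proof}
Given such a $B$, \eqref{Slip} yields
$m_\infty(A,t)\leq m_\infty(B,t)+2\|A-B\|\leq3\kappa t^\alpha$. This proves
the first inequality.

For the second let $\kappa>K_\alpha L^\alpha_{cb}(A)$. The set
$\kappa t^{\alpha-1}\Sc+\kappa t^\alpha[\Bc(H)_{sa}]_1$ is convex, and it
is weak* closed because the second summand is weak* compact. If it did not
contain $A$, some normal Hermitian $\psi$ would satisfy
$\psi(A)>\kappa(t^{\alpha-1}W(\psi)+t^\alpha\|\psi\|)$. This contradicts
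Theorem \ref{interp} (b) and \eqref{mean}.
\end{proof}

\begin{exam}\label{endpoint}
Theorem \ref{interp} and Corollary \ref{jackson} fail for $\alpha=1$,
whatever the constant. Let $H=\Cb u\oplus L^2(0,\pi)$ with $\|u\|=1$, and
let $Y$ be zero on $u$ and multiplication by $1-\cos\theta$ on
$L^2(0,\pi)$. The polynomials in $Y$ of degree at most $t$ form a quantum
metric $\{\Vc_t\}$ on $\Bc(H)$. For $N>1$ let $\eta(\theta)=\theta^{-3/2}$
on $[1/N,1]$ and $\eta=0$ elsewhere, and put
$A=\langle\cdot,u\rangle\eta+\langle\cdot,\eta\rangle u$.

An element $C\in[\Vc_t^{(\infty)}]_1$ has the form $p(0)\oplus p$, where
$p$ is an even operator-valued trigonometric polynomial of degree at most
$t$ and supremum norm at most $1$. Since $p'(0)=0$, Bernstein's inequality
gives $\|p(\theta)-p(0)\|\leq\min\{2,t^2\theta^2/2\}$. The commutator
$[A,C]$ has two off-diagonal blocks, both with kernel
$\pm\eta(\theta)(p(\theta)-p(0))$. So
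$$\|[A,C]\|^2\leq\int_0^\infty\min\{4,t^4\theta^4/4\}\,\theta^{-3}\,d\theta
=t^2,$$
and $L^1_{cb}(A)\leq1$.

On the other hand, $e^{-1}(Y-I)\in\Tc_1^{(1)}$. For $F\in\Fc$, Lemma
\ref{transport} (b) and Cauchy's estimate therefore give
$\|[F,[F,Y]]\|\leq2e$. As $Yu=0$, we have
$\langle[F,[F,Y]]\hat u,\hat u\rangle=-2\|Y^{1/2}F\hat u\|^2$. It follows
that $\|Y^{1/2}Bu\|\leq\sqrt e$ for all $B\in\Sc$. Put
$R=\|Y^{1/2}\eta\|$. The rank two Hermitian functional given on
self-adjoint operators by $\psi(X)={\rm Re}\langle Xu,Y\eta\rangle$ then
has $\psi(A)=R^2$ and $W(\psi)\leq\sqrt e\,R$. But
$R^2=\int_{1/N}^1(1-\cos\theta)\theta^{-3}\,d\theta\to\infty$ as
$N\to\infty$.
\end{exam}

\section{Little Lipschitz spaces}

Following \cite{KW}, let $\Lip^\alpha(\Mx)=\{A:L^\alpha(A)<\infty\}$, with
the norm $\|A\|_\alpha=\max\{\|A\|,L^\alpha(A)\}$. Let $\lip^\alpha(\Mx)$
be the closed subspace of those $A$ for which
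$$g_A(t)=m_1(A,t)/t^\alpha$$
tends to $0$ as $t\to0$. We also need the unital $*$-algebra
$\Cc=\{A:L^\alpha_{cb}(A)<\infty\}$.

Corollary \ref{jackson} approximates the elements of $\Cc$ by little
Lipschitz operators. The conjecture, however, concerns all of
$\Lip^\alpha(\Mx)$, where no matrix estimates are assumed. We bridge the
gap using Theorem \ref{interp} (a) and Glimm's lemma.

\subsection{Bounded approximation}
Let $\Dc\subseteq\Lip^\alpha(\Mx)$ be the linear space of operator norm
limits of $\|\cdot\|_\alpha$-bounded sequences in $\lip^\alpha(\Mx)$. Parts
(a) and (b) of the next lemma are gliding hump arguments of a standard
kind. Compare \cite{W4} and \cite{Per} for the reduction of biduality to
bounded approximation.

\begin{lemma}\label{hump}
(a) The operator norm closure of $[\lip^\alpha(\Mx)]_1$ is
$\Dc\cap[\Lip^\alpha(\Mx)]_1$. Consequently $\Dc$ is stable under operator
norm limits of $\|\cdot\|_\alpha$-bounded sequences.

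\noindent (b) A net in $[\lip^\alpha(\Mx)]_1$ that tends to $0$ in operator
norm tends to $0$ weakly in $\lip^\alpha(\Mx)$.

\noindent (c) $\Cc\subseteq\Dc$.
\end{lemma}

\begin{proof}
(a) One inclusion follows from lower semicontinuity of $L^\alpha$. For the
other, let $\|A\|_\alpha\leq1$ and $\|A_j-A\|\to0$, where
$A_j\in\lip^\alpha(\Mx)$ and $\|A_j\|_\alpha\leq R$. Fix $\epsilon>0$. Each
$g_{A_j}$ tends to $0$ at $0$, and
$g_{A_j}(t)\leq1+2\|A_j-A\|t^{-\alpha}$. So we can inductively pass to a
subsequence and choose $1=\delta_0>\delta_1>\cdots>0$ such that
$\|A_j-A\|\leq\epsilon$ and $g_{A_j}\leq1+\epsilon$ outside
$[\delta_j,\delta_{j-1})$. The average of $A_1,\ldots,A_N$ is then within
$\epsilon$ of $A$ and has $\|\cdot\|_\alpha$-norm at most
$1+\epsilon+R/N$. Rescale it, and let $N\to\infty$ and $\epsilon\to0$.

(b) Otherwise there are $f\in\lip^\alpha(\Mx)^*$, $\epsilon>0$, and a
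sequence $A_j\in[\lip^\alpha(\Mx)]_1$ with $\|A_j\|\to0$ and
$f(A_j)\geq\epsilon$. As in (a), we may assume that $\|A_j\|\leq2^{-j}$ and
that $g_{A_j}\leq2^{-j}$ outside $[\delta_j,\delta_{j-1})$. Then
$\|A_1+\cdots+A_N\|_\alpha\leq2$ for all $N$, contradicting the boundedness
of $f$.

(c) Let $A\in\Cc$ be self-adjoint. By Corollary \ref{jackson} and
\eqref{Slip} there are $\kappa$ and operators $B_t$ with
$\|A-B_t\|\leq\kappa t^\alpha$ and $m_1(B_t,s)\leq\kappa t^{\alpha-1}s$.
The second estimate gives $g_{B_t}(s)\leq\kappa(s/t)^{1-\alpha}$. The first
gives $g_{B_t}(s)\leq L^\alpha(A)+2\kappa$ for $s\geq t$. So
$\{B_t:t\leq1\}$ is a bounded subset of $\lip^\alpha(\Mx)$, and $A\in\Dc$.
\end{proof}

\subsection{The compact case}
In this subsection we assume that $[\Lip^\alpha(\Mx)]_1$ is compact in
operator norm, and we prove that $\Dc=\Lip^\alpha(\Mx)$.

Replacing $\Vc_t$ by $\Bc(H)$ for all $t\geq1$ gives another quantum
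pseudometric. This changes $\|\cdot\|_\alpha$ to an equivalent norm and
leaves the spaces $\Lip^\alpha(\Mx)$, $\lip^\alpha(\Mx)$, $\Cc$, and $\Dc$
unchanged. So in this subsection we may also assume $\Vc_1=\Bc(H)$. For
unit vectors $u,u'$ and $C=\langle\cdot,u\rangle u'$ we have
$\langle[B,C]u,u'\rangle=\langle Bu',u'\rangle-\langle Bu,u\rangle$. Hence
\begin{equation}\label{diam}
\|B-\langle Bu,u\rangle I\|\leq L^1_{cb}(B)
\end{equation}
for every self-adjoint $B$ and unit vector $u$. Write $\|\cdot\|_e$ for the
essential norm.

\begin{lemma}\label{essential}
Let $A\in\Lip^\alpha(\Mx)$ be self-adjoint and let $P\in\Bc(H)$ be a finite
rank projection. There is a constant $\kappa$ such that for each $t>0$ some
self-adjoint $B$ satisfies
$$L^1_{cb}(B)\leq\kappa t^{\alpha-1},\qquad
\|(A-B)P\|\leq\kappa t^\alpha,\qquad\|A-B\|_e\leq\kappa t^\alpha.$$
\end{lemma}

\begin{proof}
Let $n$ be the rank of $P$ and choose
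$\kappa_0>K_\alpha(2n+2)L^\alpha(A)$. Consider the seminorm
$q(X)=\max\{\|XP\|,\|X\|_e\}$ on $\Bc(H)_{sa}$. We claim that every
Hermitian functional $\psi$ with $|\psi|\leq q$ on $\Bc(H)_{sa}$ and
$W(\psi)<\infty$ satisfies
\begin{equation}\label{singular}
\psi(A)\leq2\kappa_0t^\alpha+\kappa_0t^{\alpha-1}W(\psi).
\end{equation}

By the Hahn-Banach theorem $\psi=\psi_1+\psi_2$, where
$|\psi_1(X)|\leq\|XP\|$ and $|\psi_2(X)|\leq\|X\|_e$ for self-adjoint $X$.
The first summand has the form
$X\mapsto{\rm Re}\sum_{i=1}^n\langle Xu_i,u_i'\rangle$, with $\{u_i\}$ a
basis of $\ran(P)$. So it is normal and has rank at most $2n$. The second
has the form $\lambda_+\tau_+-\lambda_-\tau_-$, where the $\tau_\pm$ are
states that vanish on the compact operators, $\lambda_\pm\geq0$, and
$\lambda_++\lambda_-\leq1$. (It is zero if $H$ is finite dimensional.)
Approximate $\tau_\pm$ by vector states using Lemma \ref{glimm}. This gives
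a net of normal Hermitian functionals $\psi^\nu$ that converges pointwise
to $\psi$, such that $\psi^\nu$ has rank at most $2n+2$,
$\|\psi^\nu\|\leq2$, and $\psi^\nu(I)=\psi(I)=0$.

By \eqref{Slip} and \eqref{diam} we have $\Sc=\Sc_1+\Rb I$, where
$\Sc_1=\{B\in\Sc:\|B\|\leq1\}$. Elements of $\Sc_1$ satisfy
$m_1(B,s)\leq\min\{s,2\}$. So $\Sc_1$ is bounded in $\Lip^\alpha(\Mx)$ and
hence totally bounded in operator norm. It follows that $\psi^\nu\to\psi$
uniformly on $\Sc$, and thus $W(\psi^\nu)\to W(\psi)$. Applying Theorem
\ref{interp} (a) and \eqref{mean} to $\psi^\nu$ and passing to the limit
proves \eqref{singular}.

Suppose the convex set $\kappa_0t^{\alpha-1}\Sc$ did not meet
$\{X:q(A-X)<3\kappa_0t^\alpha\}$. Separating the two sets would give $\psi$
with $|\psi|\leq q$ and
$\psi(A)-3\kappa_0t^\alpha\geq\kappa_0t^{\alpha-1}W(\psi)$, contrary to
\eqref{singular}. By \eqref{Slip} we may therefore take
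$\kappa=3\kappa_0$.
\end{proof}

We will combine this lemma with smooth truncation. Fix a real function
$h\in C_c^\infty(\Rb)$ with $|h|\leq2$ and $h(x)=x$ on $[-1,1]$, and put
$h_\epsilon(x)=\epsilon h(x/\epsilon)$. For self-adjoint $B$ we have
$\|[e^{isB},C]\|\leq|s|\,\|[B,C]\|$. So Fourier inversion gives a constant
$\gamma$, depending only on $h$, such that
\begin{equation}\label{calculus}
\|h_\epsilon(B)\|\leq2\epsilon\qquad{\rm and}\qquad
m_n(h_\epsilon(B),t)\leq\gamma\,m_n(B,t).
\end{equation}
If $\|B\|_e<\epsilon$ then $B-h_\epsilon(B)$ has finite rank.

\begin{lemma}\label{finiterank}
Every self-adjoint finite rank element $A$ of $\Lip^\alpha(\Mx)$ belongs
to $\Cc$.
\end{lemma}

\begin{proof}
We may assume $A\neq0$. The projection $P=[A]$ is a polynomial in $A$, so
$P\in\Lip^\alpha(\Mx)$. Apply Lemma \ref{essential} with $P$ in both roles
and $t$ small. We get a self-adjoint $B$ with $L^1_{cb}(B)<\infty$,
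$\|P-BP\|\leq1/10$, and $\|B\|_e\leq1/10$. Then $G=B-h_{1/5}(B)$ is
self-adjoint and of finite rank, $L^1_{cb}(G)<\infty$, and
$\|P-GP\|\leq1/2$.

We claim that $XG\in\Cc$ for every self-adjoint $X\in\Lip^\alpha(\Mx)$.
Apply Lemma \ref{essential} to $X$ and the projection $[G]$. For
$0<t\leq1$ this gives $B_t$ with $L^1_{cb}(B_t)=O(t^{\alpha-1})$ and
$\|(X-B_t)[G]\|=O(t^\alpha)$. Taking $u\in\ran(G)$ in \eqref{diam} shows
that $\|B_t\|=O(t^{\alpha-1})$. By the Leibniz inequality
$L^1_{cb}(B_tG)=O(t^{\alpha-1})$, and so
$$m_\infty(XG,t)\leq tL^1_{cb}(B_tG)+2\|(X-B_t)G\|=O(t^\alpha).$$
For $t\geq1$ we have $m_\infty(XG,t)\leq2\|XG\|$. The claim follows.

In particular $AG$ and $PG$ belong to $\Cc$, and hence so does
$Y=(PG)(PG)^*$. The operator $Y$ is supported on the finite dimensional
space $\ran(P)$ and satisfies $Y\geq P/4$. So $P=Yr(Y)$ for some polynomial
$r$, and $A=AP=(AG)(PG)^*r(Y)\in\Cc$.
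\end{proof}

\begin{prop}\label{density}
$\Dc=\Lip^\alpha(\Mx)$.
\end{prop}

\begin{proof}
Let $A\in\Lip^\alpha(\Mx)$ be self-adjoint. For $k\geq0$ let $B_k$ be given
by Lemma \ref{essential} with $P=0$ and $t=2^{-k}$. The differences
$D_k=B_{k+1}-B_k$ satisfy
$$\|D_k\|_e\leq2\kappa2^{-k\alpha}\qquad{\rm and}\qquad
L^1_{cb}(D_k)\leq3\kappa2^{k(1-\alpha)}.$$
Put $\epsilon_k=3\kappa2^{-k\alpha}$ and
$A'=B_0+\sum_{k\geq0}h_{\epsilon_k}(D_k)$. By \eqref{calculus} the series
converges in norm and
$$m_\infty(A'-B_0,s)\leq\sum_{k\geq0}
\min\{3\gamma\kappa2^{k(1-\alpha)}s,\ 12\kappa2^{-k\alpha}\}.$$
Use the first bound when $2^{-k}\geq s$ and the second otherwise. This
shows that the sum is $O(s^\alpha)$, so $A'\in\Cc$. The partial sums
defining $A'$ differ from the $B_k$ by finite rank operators, and
$\|A-B_k\|_e\to0$. Hence $X=A-A'$ is a compact self-adjoint element of
$\Lip^\alpha(\Mx)$.

The operators $X-h_\epsilon(X)$ have finite rank, so they lie in $\Cc$ by
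Lemma \ref{finiterank}. By \eqref{calculus} they converge to $X$ in norm as
$\epsilon\to0$ and remain bounded in $\Lip^\alpha(\Mx)$. Lemma \ref{hump}
(a) and (c) now give $X\in\Dc$ and $A'\in\Dc$. So $A\in\Dc$, and the
general case follows by taking real and imaginary parts.
\end{proof}

\subsection{The double dual}
We return to the original, untruncated pseudometric and prove the
conjecture of Kuperberg and Weaver.

\begin{theo}\label{bidual}
Let $\Vb$ be a quantum pseudometric on a von Neumann algebra
$\Mx\subseteq\Bc(H)$ and let $0<\alpha<1$. Suppose that the closed unit
ball of $\Lip^\alpha(\Mx)$ is compact in operator norm. Then the inclusion
of $\lip^\alpha(\Mx)$ in $\Lip^\alpha(\Mx)$ extends to an isometric
isomorphism
$$\lip^\alpha(\Mx)^{**}\cong\Lip^\alpha(\Mx).$$
\end{theo}

\begin{proof}
Let $\iota:\lip^\alpha(\Mx)\to\Bc(H)$ be the inclusion and let
$\Phi\in[\lip^\alpha(\Mx)^{**}]_1$. By Goldstine's theorem some net
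$A_\nu\in[\lip^\alpha(\Mx)]_1$ converges weak* to $\Phi$. After passing to
a subnet, it also converges in operator norm to an element of
$[\Lip^\alpha(\Mx)]_1$, which must be $\iota^{**}(\Phi)$. If this element
is zero then $\Phi=0$ by Lemma \ref{hump} (b). So $\iota^{**}$ is an
injective contraction into $\Lip^\alpha(\Mx)$.

Conversely, let $A\in[\Lip^\alpha(\Mx)]_1$. By Proposition \ref{density}
and Lemma \ref{hump} (a), $A$ is the operator norm limit of a sequence in
$[\lip^\alpha(\Mx)]_1$. Any weak* cluster point $\Phi$ of this sequence
satisfies $\|\Phi\|\leq1$ and $\iota^{**}(\Phi)=A$. Thus $\iota^{**}$ maps
one unit ball bijectively onto the other, so it is an isometric
isomorphism.
\end{proof}

\end{document}
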